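# Racks and the stable classification of links

Claude

*Autonomous unpublished manuscript*

**Abstract** Fenn, Rourke and Sanderson showed that the homotopy groups of the rack space $BX$ classify, up to cobordism, framed links with a homomorphism from the fundamental rack to $X$. We show that, for finitely presented $X$ and ambient dimension at least 4, the same groups classify links whose fundamental rack *is* $X$, up to isotopy and surgeries which preserve the rack. In dimension 4 such a surgery just adds or removes an unknotted torus.

The theorem extends to all closed ambient manifolds and to unframed links. It gives a complete invariant for stable isotopy of closed surfaces in a closed 4-manifold, and determines which values occur. In particular, topologically isotopic smooth surfaces are smoothly stably isotopic, whatever the groups of their complements.

**AMS Classification** 57K45, 57K12; 57R40, 57R52, 55R35

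## 0 Introduction

We shall prove that the rack space classifies links (closed smooth submanifolds of codimension 2) under a relation much finer than cobordism. To *stabilise* a surface in a 4-manifold is to form the connected sum of one of its components with a small unknotted torus. Two surfaces are *stably isotopic* if they become smoothly isotopic after finitely many stabilisations of each.

**Stable Classification Theorem** *Let $X$ be a finitely presented rack and let $n\ge3$. Then $\pi_n(BX)$ is in natural bijection with the set of framed links $L\subset\mathbb R^{n+1}$ together with an isomorphism $\Gamma(L)\to X$, taken up to isotopy and those ambient surgeries which leave the fundamental rack unchanged. When $n=3$ this relation is stable isotopy.*

*The same holds in any closed connected manifold $W$ of dimension at least 4, for framed, co-oriented or arbitrary links. In that case $X$ is replaced by a finitely presented augmented rack $\mathcal X$ of the appropriate kind, and $\pi_n(BX)$ by the set of based homotopy classes of 2-connected maps from $W$ to an explicit space $K(\mathcal X)$.*

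The theorem of Fenn, Rourke and Sanderson [8; theorem 3.11] identifies $\pi_n(BX)$ with the cobordism classes of framed links with a *homomorphism* $\Gamma(L)\to X$. There $X$ serves as a set of colours, and the rack of the link varies within a class. Here the homomorphism becomes an isomorphism and, for surfaces, cobordism becomes stable isotopy. The hypotheses on $X$ and $n$ are both necessary (see the remark at the end of section 3). One consequence can be stated without racks:

**Corollary** *Two closed smooth surfaces in a closed smooth 4-manifold which are topologically ambient isotopic are stably isotopic.*

**Proof** This is a special case of theorem 4.2. ∎

The proof of the theorem has three ingredients. A Pontrjagin–Thom construction turns a homotopy of classifying maps into a coloured cobordism. A fibration argument shows that a link with 2-connected classifying map can be *completed*, by adding 0- and 1-handles, to a link with exactly the prescribed rack. A geometric form of Tietze's theorem shows that the completion is stably unique. We then complete every level of the cobordism.

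The paper is arranged as follows.

Section 1 "*Basic definitions*" sets up links and their augmented racks. In section 2 "*The classifying space and transversality*" we construct $K(\mathcal X)$ and interpret 2-connectedness algebraically. Section 3 "*Links and handles*" contains the proof of the main theorem (3.6 and 3.7). In section 4 "*The case of surfaces*" we deduce the corollary and characterise the stably ribbon surfaces. In section 5 "*Calculations*" we reduce the classification of 2-knots to spin bordism, and work out two families of examples.

For classical knots, the quandle together with a canonical class is a complete invariant (Eisermann [5]; see also the introduction of [8]). Tanaka [22] showed that the corresponding statement for surfaces, with the class taken in quandle homology, is false. Theorem 4.1 shows that it holds stably once homology is replaced by homotopy. Homotopy invariants of knotted surfaces have been studied by Nosaka [18].

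The closest earlier classification is that of Baykur and Sunukjian [2], which extends work of Hosokawa and Kawauchi [13]. They show that homologous oriented surfaces become isotopic after adding 1-handles, which may be knotted and may change the group. For exotic pairs they show that unknotted handles suffice when the group of the complement is cyclic, and for the constructions then known. As they do, we read off handles from a Morse function on a cobordism. The analogue of the corollary in which the 4-manifold is stabilised instead is studied by Galvin, Orson and Powell [11]. The form of our theorem is modelled on Kreck's stable classification of manifolds [17].

Several of the tools are known. The classification of 1-handles on surfaces is due to Boyle [3] and Kamada [15], and the realisation of Wirtinger presentations by handles is classical, see Simon [21]. Spaces like $K(\mathcal X)$ go back to Brand [4]. In the framed case $K(\mathcal X)$ is the space $A(G,c)$ of Ellenberg, Venkatesh and Westerland [6; section 1.2] when $X$ is a union of conjugacy classes. For connected quandles it is the space with which Nosaka [19] has recently delooped a cover of $BX$. We claim no originality for the cobordism statement 2.1; the new step is the passage from cobordism to stable isotopy.

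## 1 Basic definitions

Throughout, $W$ is a closed connected smooth $(n+1)$-manifold with base point $*$, not necessarily orientable. We write $[W,K]$ for based homotopy classes. A map of connected spaces is *2-connected* if it is bijective on $\pi_1$ and surjective on $\pi_2$. An *equivalence* is a weak homotopy equivalence. Paths are composed from left to right.

### Links

Fix one of the three groups $H=1,\ SO(2),\ O(2)$. A *link* is a closed submanifold $L\subset W-*$ of codimension 2, possibly empty, with a reduction of its normal bundle to $H$. Thus links are framed, co-oriented or arbitrary in the three cases. They are unparametrised, and an isotopy may deform the reduction.

Let $P(L)$ be the principal $H$-bundle of admissible normal frames. Let $N(L)=P(L)\times_HD^2$ be a tubular neighbourhood, and $E(L)$ the closure of its complement. A frame $u$ has a *meridian* $\mu_u\colon S^1\to E(L)$, $z\mapsto[u,z]$, which starts at $u^+=[u,1]$.

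A *cobordism* is a compact proper submanifold $V\subset(W-*)\times I$ of codimension 2, with the same kind of normal structure. We use the same notation for cobordisms, with $*\times I$ acting as base point.

### Augmented racks

**Definition** *$H$-rack*

An *$H$-rack* $\mathcal X=(X,G)$ consists of a group $G$, a right $G$-set $X$ and a map $\partial\colon X\to G$ with $\partial(a\cdot g)=g^{-1}(\partial a)g$. If $H\supset SO(2)$ we also require $a\cdot\partial a=a$. If $H=O(2)$ we require in addition a $G$-equivariant involution $a\mapsto\bar a$ of $X$ with $\partial\bar a=(\partial a)^{-1}$. A *morphism* is a group homomorphism together with a map of sets, preserving all this structure. It is *surjective* if both maps are.

The operation $a^b=a\cdot\partial b$ makes $X$ a rack [7], a quandle, or a symmetric quandle [16] respectively.

**Definition** *The fundamental $H$-rack*

Put $\pi(L)=\pi_1(E(L),*)$. Let $\Gamma(L)$ be the set of homotopy classes of pairs $(u,\alpha)$, where $u\in P(L)$ and $\alpha$ is a path in $E(L)$ from $u^+$ to $*$. The group acts by prolonging $\alpha$, and $\partial[u,\alpha]=\alpha^{-1}\mu_u\alpha$. For $H=O(2)$ the involution reverses the second vector of $u$. This defines an $H$-rack $\Pi(L)=(\Gamma(L),\pi(L))$.

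A *colouring* of a link or cobordism by $\mathcal X$ is a morphism $\rho$ from its fundamental $H$-rack to $\mathcal X$. A *marking* is a colouring which is an isomorphism. Colourings are carried along by isotopies.

### Presentations

$H$-racks are algebras with two sorts of element, defined by equations, so they have presentations in the usual sense. We shall use two elementary facts.

(1) *$\Pi(L)$ is finitely presented.* Indeed $\pi(L)$ is finitely presented, and $\Gamma(L)$ has one orbit for each component of $P(L)$, with finitely generated stabiliser.

(2) *If a finitely presented $H$-rack is obtained from a finitely generated one by imposing a set of relations, then a finite subset of these relations suffices.* This holds in any variety of algebras, with the same proof as for groups.

**Example** Let $X$ be a rack (for $H=1$) or a quandle (for $H=SO(2)$), with associated group $As(X)$. The functor $X\mapsto(X,As(X))$ is left adjoint to forgetting the group. So a presentation of $X$ is also a presentation of $(X,As(X))$.

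For a framed link or cobordism in a 2-connected manifold we have $\pi(L)=As(\Gamma(L))$ [7; proposition 3.2 and corollary 3.3]. A colouring by $(X,As(X))$ is then just a rack homomorphism $\Gamma(L)\to X$, and a marking is a rack isomorphism. The same applies to the quandle of an oriented link in a sphere. Such a link can be framed, and passing from its rack to its quandle does not alter the associated group.

## 2 The classifying space and transversality

Let $\mathcal X=(X,G)$ be an $H$-rack, and let $BG$ be a functorial classifying space. For $y\in BG$ let $X_y$ be the set of functions $\xi$, from homotopy classes of paths $y\to*$ to $X$, such that $\xi(\alpha g)=\xi(\alpha)\cdot g$. These sets are the fibres of the covering $X_{hG}\to BG$ associated with $X$.

Let $\Lambda$ be the space of pairs $(\gamma,\xi)$, where $\gamma\colon S^1\to BG$ is a free loop, $\xi\in X_{\gamma(1)}$, and
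$$\partial\xi(\alpha)=\alpha^{-1}\gamma\alpha\quad\text{for all }\alpha .$$
Then $\Lambda$ is a covering of the free loop space of $BG$, with empty fibres allowed. The map $\Lambda\to X_{hG}$, $(\gamma,\xi)\mapsto\xi$, is a fibration whose fibres are components of $\Omega BG$. Hence it is an equivalence.

The group $H$ acts on $\Lambda$ on the right. A rotation $h$ replaces $\gamma$ by $\gamma\circ h$ and transports $\xi$ along $\gamma$ to $\gamma(h(1))$. This is well defined because $a\cdot\partial a=a$. Complex conjugation reverses $\gamma$ and replaces $\xi$ by $\bar\xi$.

**Definition** *The space $K(\mathcal X)$*

Let $EH$ be the universal principal $H$-bundle. Put
$$P=EH\times\Lambda,\qquad N=P\times_HD^2,\qquad T=P\times_HS^1 .$$
Attach $N$ to $BG$ by the map $T\to BG$, $[e,\gamma,\xi,z]\mapsto\gamma(z)$. The result is
$$K=K(\mathcal X)=BG\cup_TN .$$

This construction is functorial in $\mathcal X$. Van Kampen's theorem gives
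$$\pi_1K=G/\langle\partial X\rangle,\qquad \pi_1W=\pi(L)/\langle\partial\Gamma(L)\rangle. \tag{$*$}$$

### Transverse maps

Call a based map $W\to K$ *transverse*, with link $L$, if it takes $E(L)$ into $BG$ and is induced on $N(L)$ by a continuous $H$-map $P(L)\to P$. Thom's transversality argument, applied to the zero section of $N$, shows that every map is homotopic to a transverse one. Likewise a homotopy between transverse maps can be made transverse relative to its ends.

**Proposition 2.1** (Classification up to cobordism) *A coloured link $(L,\rho)$ determines a class $c(L,\rho)\in[W,K(\mathcal X)]$, natural in $\mathcal X$. This gives a bijection between $[W,K(\mathcal X)]$ and the set of cobordism classes of links coloured by $\mathcal X$.*

**Proof** A transverse map with link $L$ consists of three things: a based map $\phi\colon E(L)\to BG$, an $H$-map $P(L)\to EH$, and an equivariant lift $u\mapsto(\phi\mu_u,\xi_u)$ to $\Lambda$ of the map $u\mapsto\phi\mu_u$.

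Given $\phi$, the formula
$$\rho[u,\alpha]=\xi_u(\phi\alpha)$$
matches continuous lifts with maps $\Gamma(L)\to X$ which commute with $\partial$ and are equivariant along $\phi_*$. A continuous lift is automatically equivariant under rotations. It is equivariant under complex conjugation exactly when $\rho$ commutes with the involutions. So a transverse map determines a colouring.

Conversely, a colouring determines $\phi$ up to based homotopy, and then determines the lift. The map to $EH$ exists and is unique up to equivariant homotopy. Thus the colouring determines a homotopy class $c(L,\rho)$.

The same construction on a coloured cobordism shows that $c$ is a cobordism invariant. Transversality for maps shows that $c$ is surjective, and transversality for homotopies shows that it is injective. ∎

We call $c(L)=c(L,\mathrm{id})\in[W,K(\Pi(L))]$ the *canonical class* of $L$.

### The meaning of 2-connectedness

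**Lemma 2.2** *If $\rho$ is a marking then $c(L,\rho)$ is 2-connected.*

**Proof** Let $f$ be a transverse representative. It is bijective on $\pi_1$ by $(*)$.

A point of $P$ gives a fibre disc of $N$. Together with a path in $BG$ from $\gamma(1)$ to $*$, this disc gives an element of $\pi_2(K,BG)$. Since $P\simeq X_{hG}$, the components of the space of such pairs (point, path) are the elements of $X$. So we obtain elements $m(a)\in\pi_2(K,BG)$ for $a\in X$. Making a map of a disc transverse, we see that these elements generate $\pi_2(K,BG)$. Each is the image of a meridian disc of $L$ with a tail, because $\Gamma(L)\to X$ is onto. Hence $f_*\colon\pi_2(W,E(L))\to\pi_2(K,BG)$ is onto.

Now $\pi_2K$ is a subgroup of $\pi_2(K,BG)$, as $\pi_2BG=0$. Write an element of it as $f_*\beta$. The boundary of $\beta$ lies in the kernel of $\pi(L)\to G$, and so is trivial. Therefore $\beta$ comes from $\pi_2W$. ∎

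The next lemma is a partial converse. Its point is that no relations are needed beyond those between elements of $\Gamma(L)$.

**Lemma 2.3** *Suppose that $\rho\colon\Pi(L)\to\mathcal X$ is surjective and that $c(L,\rho)$ is 2-connected. Then $\mathcal X$ is obtained from $\Pi(L)$ by imposing the relations $a=b$ for all $a,b\in\Gamma(L)$ with $\rho a=\rho b$.*

**Proof** The result of imposing these relations is $\mathcal X'=(X,G')$. Here $G'$ is the quotient of $\pi(L)$ by the corresponding relations $\partial a=\partial b$, and it acts on $X$ through the surjection $G'\to G$. Let $A$ be the kernel of this surjection. We have to show that $A=1$.

Use primes for the spaces built from $\mathcal X'$, and let $q\colon K'\to K$ be the induced map. We claim that $q$ has homotopy fibre $BA$. Consider the diagram
$$\begin{array}{ccccc}
BG'&\longleftarrow&T'&\longrightarrow&N'\\
\downarrow&&\downarrow&&\downarrow\\
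BG&\longleftarrow&T&\longrightarrow&N.
\end{array}$$
The bundles $P'$, $T'$ and $N'$ are pulled back from $P$, $T$ and $N$ along $P'/H\to P/H$. So the right square is homotopy cartesian. For the same reason, the map $w\mapsto[w,1]$, which meets every component of $T$, identifies the homotopy fibres of $P'\to P$ with those of $T'\to T$. Next, $P'\to P$ is equivalent to $X_{hG'}\to X_{hG}$, which is pulled back from $BG'\to BG$ along a covering. So the left square is homotopy cartesian too.

Puppe's theorem [20] states that, when both squares of such a diagram are homotopy cartesian, the induced map of homotopy pushouts has the same homotopy fibre as the vertical maps. This proves the claim, and gives an exact sequence
$$\pi_2K'\to\pi_2K\to A\to\pi_1K'\to\pi_1K .$$

The colouring factors through $\mathcal X'$, so $c(L,\rho)=q\circ c'$ for a map $c'\colon W\to K'$. As $qc'$ is onto on $\pi_2$, the first arrow is onto. By $(*)$, $c'$ is onto on $\pi_1$. As $qc'$ is injective on $\pi_1$, the last arrow is injective. Hence $A=1$. ∎

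## 3 Links and handles

From now on $n\ge3$.

### Handles

An *$i$-handle* on $L$ is an embedded disc $h=D^i\times D^{n-i}\subset W-*$ with $h\cap L=S^{i-1}\times D^{n-i}$, together with a unit normal field $v$. Along $h\cap L$ we require the frame (inward normal in $h$, $v$) to be admissible.

*Surgery* on $h$ replaces $h\cap L$ by $D^i\times S^{n-i-1}$, on which the frame (outward normal, $v$) is declared admissible. After smoothing corners we get a link $L+h$. The *trace* of the surgery is a cobordism from $L$ to $L+h$. It has one critical point, with local model
$$t=|y|^2-|x|^2,\quad z=0,\qquad (x,y,z,t)\in\mathbb R^i\times\mathbb R^{n-i}\times\mathbb R\times\mathbb R .$$

After a small isotopy, the height function on any cobordism is Morse, with distinct critical values. Near a critical point the cobordism is the graph of a Morse function on a hypersurface of $W$, and its normal structure can be deformed to that of the model, for one of the two choices of $v$. So every cobordism is a composite of isotopies and traces. The trace of an $i$-handle, turned upside down, is the trace of an $(n-i)$-handle.

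A *cord* consists of frames $u_0,u_1\in P(L)$ over distinct points, and a properly embedded arc $\gamma$ in $E(L)-*$ from $u_0^+$ to $u_1^+$. Its *ends* are
$$a=[u_0,\gamma\alpha],\qquad b=[u_1,\alpha],$$
where $\alpha$ is any path from $u_1^+$ to $*$. The pair $(a,b)$ is defined up to the diagonal action of $\pi(L)$. By general position every pair occurs.

The core of a 1-handle gives a cord. Conversely, prolong a cord radially to $L$, and extend the second vectors of $u_0$ and $u_1$ to a unit normal field $v$ along it. The extension is unique up to homotopy because $S^{n-1}$ is simply connected. Thickening the arc at right angles to $v$ gives a 1-handle. So a cord determines a 1-handle up to isotopy.

**Lemma 3.1** *Let $V$ be the trace of an $i$-handle on $L$. If $i=0$, then $\Pi(V)$ is obtained from $\Pi(L)$ by freely adjoining one rack element. If $i=1$, it is obtained by imposing the relation $a=b$ between the ends of the handle. If $i\ge2$, then $\Pi(L)\to\Pi(V)$ is an isomorphism.*

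**Proof** Up to homotopy, $V$ is $L$ with an $i$-cell attached, and $E(V)$ is $E(L)$ with an $(i+1)$-cell attached [12; section 6.2]. In the local model, the attaching sphere of the second cell surrounds the core of the handle in the $(x,z)$-space.

For $i=0$ the new cell adds a free generator to the group, namely the new meridian. For $i=1$ the attaching circle goes round both feet of the handle. Their frames orient the $(x,z)$-plane oppositely, so the cell imposes the relation $\partial a=\partial b$. For $i\ge2$ the group is unchanged.

Pull back the universal cover of $E(V)$ to $P(V)$ by $u\mapsto u^+$. The set of components of this covering is $\Gamma(V)$. The part over $P(L)$ has set of components $\Gamma(L)\times_{\pi(L)}\pi(V)$. Up to homotopy, $P(V)$ is $P(L)$ with $H\times D^i$ attached.

If $i\ge2$, the lifts of $H\times D^i$ neither create nor join components.

If $i=1$, push the 1-cell of $V$ off along the first frame vector. The resulting path is homotopic to the cord, across the region $t<-x^2$ of the $(x,t)$-plane. So the lifts join $a\cdot g$ to $b\cdot g$ for each $g\in\pi(V)$, and also $\bar a\cdot g$ to $\bar b\cdot g$ if $H=O(2)$.

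If $i=0$, the lifts form new orbits. For $H=1$ there is one free orbit. For $H=SO(2)$ there is one orbit whose stabiliser is generated by the new meridian. For $H=O(2)$ there are two such orbits, exchanged by the involution.

In each case $\Pi(V)$ has the universal property stated. ∎

Suppose that $i\le n-2$. Applying the lemma upside down gives $\Pi(L+h)\cong\Pi(V)$, and hence a *natural map*
$$\Pi(L)\to\Pi(L+h),$$
which is surjective if $i\ge1$. To evaluate it, represent an element by frames and paths which miss $h$, and regard these as belonging to $L+h$. This description shows that the natural maps of disjoint handles commute.

**Definition** *Neutral surgery*

A surgery is *neutral* if both ends of its trace $V$ induce isomorphisms onto $\Pi(V)$. A neutral surgery carries markings to markings.

A 1-handle is *trivial* if it is added in a small ball, within a hyperplane containing $L$. Surgery on it forms the connected sum of a component of $L$ with the standard $S^1\times S^{n-2}\subset\mathbb R^n\subset\mathbb R^{n+1}$. We call this a *stabilisation*. In the framed case the summand is framed by its normal in $\mathbb R^n$ and the last coordinate direction.

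**Lemma 3.2** (compare [3, 15]) *A 1-handle whose ends are equal is isotopic to a trivial 1-handle. Consequently the neutral surgeries are the stabilisations, their inverses, and all surgeries of index $i$ with $2\le i\le n-2$.*

**Proof** Let the ends be $(a,a)$. A short arc between two nearby parallel frames, in the component belonging to $a$, is a cord with these same ends, and its handle is trivial.

Two cords with the same ends are homotopic, where the frames are allowed to move in $P(L)$. Since $\dim L\ge2$ and $\dim W\ge4$, a generic homotopy keeps the feet distinct, and keeps the arc embedded and away from $*$. So it is an isotopy of cords. It extends to an ambient isotopy which preserves $L$ and $*$ at all times, and therefore does not disturb any colouring of $L$.

The second statement follows from lemma 3.1, applied to both ends of the trace. ∎

In particular, *a 1-handle on a marked link whose ends have the same colour is a stabilisation.* When $n=3$ there are no indices with $2\le i\le n-2$, so the only neutral surgeries are stabilisations and their inverses.

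### Completions

Let $(L,\rho)$ be a link coloured by a finitely presented $H$-rack $\mathcal X$.

Choose a finite set $S$ of disjoint 0-handles on $L$. These are $n$-balls, and we write $L[S]$ for the union of $L$ with their boundaries. By lemma 3.1 we may extend $\rho$ to $L[S]$ by giving the new generators arbitrary colours.

Next choose a finite set $R$ of disjoint 1-handles on $L[S]$, each having two ends of the same colour. They are allowed to pass through the balls of $S$. Surgery gives a coloured link $L[S;R]$, which is cobordant to $L$ as a coloured link. We call it a *completion* of $L$ if its colouring is a marking.

**Lemma 3.3** (Existence) *If $c(L,\rho)$ is 2-connected then $L$ has a completion. The 0-handles may be chosen in any given non-empty open subset of $W-L$.*

**Proof** By $(*)$, the group $G$ is generated by $\rho(\pi(L))$ and $\partial X$. Since $G$ is finitely generated, finitely many elements of $X$ suffice for this. Enlarge this finite set so that it meets each of the finitely many orbits of $X$. Add one 0-handle for each of its elements, coloured by that element.

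The colouring of $L[S]$ is now surjective, and its class is still $c(L,\rho)$. By lemma 2.3, and facts (1) and (2) of section 1, $\mathcal X$ is obtained from $\Pi(L[S])$ by imposing finitely many relations $a_j=b_j$. Choose disjoint cords with ends $(a_j,b_j)$ and apply lemma 3.1. ∎

After shrinking the balls, a system $(S,R)$ lies in an arbitrarily thin neighbourhood of a 1-complex which meets $L$ in finitely many points. So by general position it can be moved off any other such system, or off any handle of index at most $n-2$, by an ambient isotopy preserving $L$ and $*$. This does not change the isotopy class of the coloured link $L[S;R]$.

**Lemma 3.4** (Uniqueness) *Any two completions of $L$ become isotopic, as marked links, after stabilisations.*

**Proof** Let the completions be $L[S;R]$ and $L[S';R']$, with the two systems disjoint. The link $L[S\cup S']$ has a colouring extending those of $L[S]$ and $L[S']$.

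For each $s\in S'$, take a frame (outward normal, $v$) on the boundary of $s$, with a path to $*$ which misses the balls of $S'$. This defines $y_s\in\Gamma(L[S\cup S'])$. The colouring $\Gamma(L[S])\to X$ is onto, because $L[S;R]$ is marked and the natural map to $\Gamma(L[S;R])$ is onto. So some $w_s\in\Gamma(L[S])$ has the same colour as $y_s$. Represent $w_s$ by a path which misses the balls of $S'$.

Joining the two paths gives a 1-handle with ends $(y_s,w_s)$, which meets the balls of $S'$ only at its foot on $s$. Let $F'$ be the set of these 1-handles. Define $F$ in the same way, with the roles of the two systems exchanged. By general position we may suppose that all the 1-handles in $R$, $R'$, $F$ and $F'$ are disjoint.

Each $s\in S'$, together with its handle in $F'$, forms an $n$-disc which meets $L[S;R]$ in an $(n-1)$-disc in its boundary. These $n$-discs are disjoint. Surgery on $S'$ and $F'$ simply pushes $L[S;R]$ across them. This is an isotopy from $L[S;R]$ to
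$$L[S\cup S';\,R\cup F'] .$$
It is supported near the discs, so it induces the natural map on $\Pi$, and therefore respects the colourings. In particular the displayed link is marked.

Now add the handles of $R'\cup F$ one at a time. Each has two ends of the same colour, so by lemma 3.2 each is a stabilisation. Thus the marked link
$$L[S\cup S';\,R\cup R'\cup F\cup F']$$
is isotopic to an iterated stabilisation of $L[S;R]$. By symmetry it is also isotopic to an iterated stabilisation of $L[S';R']$. ∎

**Lemma 3.5** (Invariance) *Let $M$ and $M'$ be the ends of a coloured trace, with 2-connected class. Then any completions of $M$ and $M'$ are related by isotopies and neutral surgeries.*

**Proof** By lemma 3.4 it is enough to prove this for one choice of completions. Since $n\ge3$, one of $i$ and $n-i$ is at most $n-2$. So, turning the trace over if necessary, we may assume that $M'=M+h$, where $h$ has index $i\le n-2$.

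If $i=0$, choose a completion of $M'$ whose 0-handles miss $h$. It is also a completion of $M$.

If $i\ge1$, choose a completion $\widehat M=M[S;R]$ with $(S,R)$ disjoint from $h$. The same system, with the same colours, defines a coloured link
$$M'[S;R]=\widehat M+h .$$
The natural map $\Pi(\widehat M)\to\Pi(\widehat M+h)$ is surjective. It commutes with the colourings, since it does so on $\Pi(M)$ and on the generators coming from $S$. The colouring of $\widehat M$ is an isomorphism, so the natural map is also injective. Hence $\widehat M+h$ is a completion of $M'$, and it is obtained from $\widehat M$ by a neutral surgery. ∎

### The classification theorems

**Theorem 3.6** (Classification of marked links) *Let $W$ be a closed connected manifold of dimension at least 4, and let $\mathcal X$ be a finitely presented $H$-rack. Then $c$ induces a bijection*
$$\frac{\{\text{links in }W\text{ marked by }\mathcal X\}}{\text{isotopy and neutral surgery}}\ \longrightarrow\ \{\text{2-connected classes in }[W,K(\mathcal X)]\}.$$
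*If $\dim W=4$, the relation on the left is stable isotopy of marked links.*

**Proof** The map is well defined by proposition 2.1 and lemma 2.2. Any 2-connected class is represented by a coloured link, by proposition 2.1, and hence by a marked link, by lemma 3.3. So the map is onto.

Suppose that two marked links have the same class. By proposition 2.1 they are joined by a coloured cobordism. Cut it into isotopies and traces, with successive levels $M_0,\dots,M_k$. All these coloured links have the same 2-connected class, so all have completions. The marked links $M_0$ and $M_k$ are completions of themselves. By lemma 3.5, the completions of successive levels are related by isotopies and neutral surgeries. So the map is injective.

Finally let $\dim W=4$. By lemma 3.2 the relation is generated by isotopies and stabilisations. Up to isotopy, a stabilisation depends only on the component to which it is applied, and any two stabilisations commute. Hence related links have isotopic iterated stabilisations. ∎

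**Theorem 3.7** (The rack space) *Let $X$ be a finitely presented rack and let $n\ge3$. Every element of $\pi_n(BX)$ is represented by a framed link $L\subset\mathbb R^{n+1}$ with an isomorphism $\Gamma(L)\to X$. Two such links represent the same element if and only if they are related by isotopies and neutral surgeries. For $n=3$, this happens if and only if they are stably isotopic, respecting the isomorphisms.*

**Proof** Take $H=1$, $W=S^{n+1}$ with $*=\infty$, and $\mathcal X=(X,As(X))$. By the example in section 1, colourings are rack homomorphisms and markings are rack isomorphisms. By [8; theorem 3.11], the cobordism classes of coloured links form the group $\pi_n(BX)$. By proposition 2.1 they also form the set $\pi_{n+1}(K)$.

Start with the empty link, and add a 0-handle for each generator and a 1-handle for each relation in a finite presentation of $X$. By lemma 3.1 the result is a marked link. By lemma 2.2 there is therefore a 2-connected map $S^{n+1}\to K$. So $K$ is 2-connected, and every class in $\pi_{n+1}(K)$ is 2-connected. Now apply theorem 3.6. ∎

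The same proof applies to a finitely presented quandle $X$ and oriented links, with the group $\pi_{n+1}K(X,As(X))$, formed for $H=SO(2)$, in place of $\pi_n(BX)$.

**Remark** Neither hypothesis can be dropped. The rack of a link in $\mathbb R^{n+1}$ is always finitely presented. For $n=2$, let $X$ have one element. Then the writhe gives $\pi_2(BX)\cong\mathbb Z$ [8; section 4]. A link with this fundamental rack has group $\mathbb Z$, so it is an unknot, and its framing must be $\pm1$. Thus only two classes are realised.

## 4 The case of surfaces

In this section $\dim W=4$. Forgetting the markings in theorem 3.6 gives the following.

**Theorem 4.1** (Stable classification of surfaces) *Closed surfaces $L_0,L_1\subset W$ are stably isotopic if and only if there is an isomorphism $\theta\colon\Pi(L_0)\to\Pi(L_1)$ with $\theta_*c(L_0)=c(L_1)$.*

*For finitely presented $\mathcal X$, the stable isotopy classes of surfaces with $\Pi(L)\cong\mathcal X$ correspond bijectively to the orbits of $\mathrm{Aut}(\mathcal X)$ on the 2-connected classes in $[W,K(\mathcal X)]$.* ∎

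Here the base point does no harm, since a generic isotopy of a surface misses it. The case $H=O(2)$ covers all closed surfaces, including disconnected and non-orientable ones, with any normal bundle.

### Topological isotopy

**Theorem 4.2** *Let $L_0,L_1$ be closed smooth surfaces in $W$. Suppose that some homeomorphism $f$ of $W$, homotopic to the identity, takes $L_0$ to $L_1$. Then $L_0$ and $L_1$ are stably isotopic. If they are co-oriented and $f$ respects the co-orientations, then the stable isotopy can be chosen to respect them too.*

**Proof** Take $H=O(2)$, or $H=SO(2)$ in the co-oriented case. The normal vector bundle of a locally flat surface in a 4-manifold is unique up to topological ambient isotopy fixing the surface [9; section 9.3]. So we may assume that $f$ maps $N(L_0)$ to $N(L_1)$ by a continuous $H$-bundle isomorphism.

The track of $*$ under the homotopy from the identity to $f$ is homotopic to a path in $E(L_1)$. Slide $f(*)$ back along this path, by an isotopy supported away from $N(L_1)$. We may thus also assume that $f$ is based, and based homotopic to the identity.

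Now $f$ induces an isomorphism $\theta\colon\Pi(L_0)\to\Pi(L_1)$. Let $g$ be a transverse map representing $c(L_1)$. Then $g\circ f$ is a transverse map with link $L_0$ and colouring $\theta$. Hence
$$\theta_*c(L_0)=[g\circ f]=[g]=c(L_1),$$
and theorem 4.1 applies. ∎

**Remark** Some condition on $f$ is to be expected. Galvin and Kasprowski [10] construct embeddings of surfaces which are related by a homeomorphism of the ambient manifold, but by no diffeomorphism, however often they are stabilised.

### Ribbon surfaces

For the rest of the paper $W=S^4$ and $H=SO(2)$. Surfaces are then oriented, and $\Pi(L)$ is determined by the knot quandle $\Gamma(L)$. By lemma 2.2 the space $K=K(\Pi(L))$ is 2-connected, and $c(L)\in\pi_4K$.

Recall that a surface is *ribbon* if it is obtained from a trivial link of spheres by adding oriented 1-handles. In our notation, it has the form $\emptyset[S;R]$.

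**Theorem 4.3** *An oriented surface $L\subset S^4$ becomes ribbon after finitely many stabilisations if and only if $c(L)=0$. Ribbon surfaces with isomorphic knot quandles are stably isotopic.*

**Proof** For a ribbon surface, the natural maps extend the identity colouring over the traces of all its handles. So it is null cobordant as a coloured link, and its canonical class is zero. The class is unchanged by stabilisation. This proves the "only if" statement, and the last statement follows from theorem 4.1.

Conversely, since $K$ is 2-connected, the empty link coloured by $\Pi(L)$ has a completion. This is a marked ribbon surface with class zero. If $c(L)=0$, it is stably isotopic to $L$ by theorem 3.6. A stabilisation of a ribbon surface is again ribbon. ∎

## 5 Calculations

### The quandle of a classical knot

**Theorem 5.1** *Let $Q$ be the quandle of a non-trivial knot $k\subset S^3$. There are exactly two stable isotopy classes of oriented surfaces in $S^4$ with knot quandle isomorphic to $Q$.*

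**Proof** The argument parallels [8; theorem 5.4]. Let $S^3\to K(\Pi(k))$ be a transverse map representing $c(k)$. The exterior $E(k)$ is aspherical, so $E(k)\to BG$ is an equivalence. The boundary torus is incompressible, so $P(k)\to P\simeq X_{hG}$ is an equivalence too. Hence so are $\partial N(k)\to T$ and $N(k)\to N$. By gluing, $K\simeq S^3$.

Thus $\pi_4K\cong\mathbb Z/2$, on which automorphisms act trivially. Apply theorem 4.1. ∎

**Remark** The spun torus and the turned spun torus of $k$ both have quandle $Q$. Tanaka [22; section 4.2] notes that both have zero class in quandle homology. He also shows, using Kawauchi's Gauss sum, that they remain distinct after connected sum with any ribbon surface. So they represent the two classes, and homotopy cannot be replaced by homology in theorem 4.1.

### Knotted spheres

Let $L\subset S^4$ be an oriented 2-knot with group $G$. Put
$$M(L)=E(L)\cup(D^3\times S^1).$$
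This manifold has fundamental group $G$. Give it the spin structure induced from the bordism $S^4\times I\cup D^3\times D^2$. It then defines a class $[M(L)]\in\widetilde\Omega_4^{\rm spin}(BG)$.

**Theorem 5.2** *Oriented 2-knots $L_0$ and $L_1$ are stably isotopic if and only if there is an isomorphism of their groups which takes a meridian to a meridian and takes $[M(L_0)]$ to $[M(L_1)]$.*

*If the group $G$ has $H_3(G)\otimes\mathbb Z/2=0$, it is enough to compare the fundamental classes in $H_4(G)$.*

**Proof** For a 2-knot with meridian $m$ we have $\Gamma(L)=\langle m\rangle\backslash G$. So isomorphisms of fundamental $H$-racks give group isomorphisms taking a meridian to a meridian, and every such group isomorphism arises in this way.

Choose $w\in P$ whose loop represents $m$. Since $P\simeq B\langle m\rangle$ and $m$ has infinite order, the orbit map $SO(2)\to P$ through $w$ is an equivalence. Hence the inclusion $BG\cup_mD^2\to K$ is an equivalence.

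As $K$ is 2-connected, Freudenthal's theorem gives $\pi_4K\cong\pi_4^sK$. Framed and spin bordism agree in degrees at most 2, so $\pi_4^sK\cong\widetilde\Omega_4^{\rm spin}(K)$. The cofibration $S^1\to BG\to K$ is split by abelianisation, and $\widetilde\Omega^{\rm spin}_4(S^1)=\Omega_3^{\rm spin}=0$. So the inclusion of $BG$ gives a natural isomorphism
$$\widetilde\Omega_4^{\rm spin}(BG)\cong\widetilde\Omega_4^{\rm spin}(K)\cong\pi_4K .$$

Represent $c(L)$ by a transverse map which, on $N(L)=S^2\times D^2$, is the projection to the disc over $w$. This map extends by projection over $D^3\times D^2$. On the far end of the bordism it restricts to the classifying map $M(L)\to BG$. So $c(L)$ corresponds to $[M(L)]$, and the first statement follows from theorem 4.1.

For $j\ge3$ we have $H_j(K)=H_j(G)$. So Whitehead's exact sequence [23] for the 2-connected space $K$ reads
$$H_3(G)\otimes\mathbb Z/2\to\pi_4K\to H_4(G)\to0 .$$
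This gives the second statement. ∎

### Twist spun two-bridge knots

Let $p\ge3$ be odd and let $q$ be prime to $p$. Let $\tau_{p,q}$ be the 2-twist spin of the two-bridge knot whose double branched cover is the oriented lens space $\Sigma_{p,q}$ of type $(p,q)$.

**Theorem 5.3** *The 2-knots $\tau_{p,q}$ and $\tau_{p,q'}$ are stably isotopic if and only if $qq'$ is a square modulo $p$. Equivalently, they are stably isotopic if and only if there is an orientation preserving homotopy equivalence between $\Sigma_{p,q}$ and $\Sigma_{p,q'}$.*

**Proof** By Zeeman's theorem [24], $M(\tau_{p,q})$ is the mapping torus of the covering involution of $\Sigma_{p,q}$. So $G=\mathbb Z/p\rtimes\langle m\rangle$, where $m$ acts by $-1$.

Multiplication by a unit $r$ on $\mathbb Z/p$ acts as $r^2$ on $H_3(\mathbb Z/p)\cong\mathbb Z/p$. The Wang sequence therefore gives
$$H_3(G)\cong\mathbb Z/p,\qquad H_4(G)\cong H_3(\mathbb Z/p).$$
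By naturality, the second isomorphism takes the fundamental class of the mapping torus to that of its fibre $\Sigma_{p,q}$.

Since $p$ is odd, the last part of theorem 5.2 applies. Every automorphism of $\mathbb Z/p$ extends to an automorphism of $G$ fixing $m$. So the two knots are stably isotopic if and only if some isomorphism $\pi_1\Sigma_{p,q}\to\pi_1\Sigma_{p,q'}$ matches the fundamental classes in $H_3(\mathbb Z/p)$. This is the classical criterion for the lens spaces to be oriented homotopy equivalent, and it holds exactly when $qq'$ is a square modulo $p$. ∎

**Remarks** (1) For prime $p$ the obstruction is the one seen by the dihedral cocycle invariants, compare Iwakiri [14]. The theorem shows that there is no other.

(2) The knots $\tau_{7,1}$ and $\tau_{7,2}$ are stably isotopic, since $2\equiv3^2\pmod 7$. They are not isotopic. An isotopy would give a diffeomorphism $\Sigma_{7,1}\times\mathbb R\cong\Sigma_{7,2}\times\mathbb R$ of infinite cyclic covers, and hence an $h$-cobordism between these lens spaces. But $h$-cobordant lens spaces are diffeomorphic [1; section 7], and these two are not.

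(3) The quandle of $\tau_{p,q}$ is the dihedral quandle of order $p$. For prime $p$, the squares of units have three orbits on $\pi_4K\cong\mathbb Z/p$. So by theorem 4.1 the oriented surfaces in $S^4$ with this knot quandle, of all genera, form exactly three stable isotopy classes. One is the ribbon class, and the other two contain 2-twist spun knots.
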